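# PAULI'S THEOREM FOR THE DIRAC MATRICES OF STRINGS AND p-BRANES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The Dirac-like wave equation of a $p$-brane requires a matrix square root of the Hamilton-Jacobi constraint. We show that the smallest such matrices have the size of a spinor, and we ask whether they are unique, as they are for a point particle. For strings they are unique if and only if $D=3,4,5,6$ or $10$. For every $p$ and $D$ we decide whether the usual solution can be deformed. Lorentz covariance always restores uniqueness at the minimal size.

## I. INTRODUCTION

Castro [1] proposed several wave equations for $p$-branes. One is a Dirac square root of the Hamilton-Jacobi equation, and he left its matrices undetermined. Two choices appear in the literature: a very large Clifford algebra [2,3], and antisymmetrized products of ordinary gamma matrices [4]. For a point particle, Pauli's fundamental theorem [5] says that the smallest solution is unique. We know of no such result for extended objects.

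Theorems 1 and 2 below fix the number of components and identify the covariant equation. The main results are Theorem 3, which settles local uniqueness for all branes, and Theorem 4, which settles global uniqueness for strings.

Our results concern the matrices of the wave equation, over the complex numbers. We do not address the definition of the functional derivatives. For higher branes, global uniqueness remains open in the cases that Theorem 3 shows to be rigid.

## II. p-Brane Dirac Equations

### 2.1 The Square Root of the Hamilton-Jacobi Constraint

Put $k=p+1$ and $m=[D/2]$, with $D\ge3$ and $1\le k\le D-1$. In Hamilton-Jacobi theory [1,3] the volume momentum is the Jacobian of $k$ potentials:

$$\Pi=dS^1\wedge\dots\wedge dS^k,\qquad \langle\Pi,\Pi\rangle+T^2=0. \tag{2.1}$$

Here $\langle\xi,\xi\rangle$ is the Gram determinant of a simple (decomposable) $k$-vector $\xi$. On a state of definite volume momentum, Castro's equation reads, up to normalization,

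$$\big(i\Gamma(\Pi)+T\big)\Psi=0,\qquad \Gamma(\Pi)=\tfrac1{k!}\Gamma^{\mu_1\dots\mu_k}\Pi_{\mu_1\dots\mu_k}. \tag{2.2}$$

He asked that all $\binom Dk$ matrices anticommute, and that they lie in the ordinary Dirac algebra. These demands are incompatible for $2\le k\le D-2$, since the first forces a size of at least $2^{[\binom Dk/2]}>2^m$. The large algebra is the one used in [2,3].

However, $\Pi$ is simple. To square (2.2) to (2.1) one only needs

$$\Gamma(\xi)^2=\langle\xi,\xi\rangle\quad\text{for all simple }\xi. \tag{2.3}$$

This identity is polynomial, so we may work in $V=\mathbb C^D$ whatever the signature. A linear map $\Gamma$ from $\Lambda^kV$ to $N\times N$ matrices obeying (2.3) will be called a *root of size $N$*.

We identify vectors with their gamma matrices, and write $\gamma(\xi)$ for the antisymmetrized product. A known root, familiar from kappa symmetry [6] and used for the membrane Dirac equation in [4], is

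$$\Gamma_*(\xi)=i^{k(k-1)/2}\gamma(\xi). \tag{2.4}$$

It acts on a space $S$ of dimension $N_0$. If $k$ and $D$ are both even, $S$ consists of Weyl spinors and $N_0=2^{m-1}$. Otherwise $S$ consists of Dirac spinors and $N_0=2^m$.

A root is *standard* if it is similar to $\pm\Gamma_*$, with either chirality in the Weyl case. Hodge duality exchanges $k$ with $D-k$ and preserves roots and standard roots.

**Theorem 1.** *A root of size $N$ exists if and only if $N_0$ divides $N$.*

For $k=1$ this is classical; see [7] for its geometric form on quadrics. For general $k$, closely related bounds follow from the K-theory of real Grassmannians [8]. We need the exact value.

*Proof.* Direct sums of (2.4) give existence. For the converse, first let $k=2j+1$, so that $j+1\le m$. Choose complex conjugate null subspaces $W,\bar W\subset V$ of dimension $m$, paired by a Hermitian product on $W$. Let $\mathcal F$ be the manifold of mutually orthogonal lines $\ell_0,\dots,\ell_j$ in $W$.

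For unit vectors $w_a\in\ell_a$, the multivector $\eta=\bigwedge_{a=1}^j w_a\wedge\bar w_a$ depends only on the lines. Apply (2.3) to $(w_0+t\bar w_0)\wedge\eta$. It shows that $\Gamma(w_0\wedge\eta)$ squares to zero, and that its anticommutator with $\Gamma(\bar w_0\wedge\eta)$ is a nonzero scalar. Its kernel therefore equals its image. This gives a vector bundle $E$ on $\mathcal F$ with $\mathbb C^N/E\cong E\otimes\ell_0^*$, so

$$N=(2+y)[E]\ \text{ in }K(\mathcal F),\qquad y=[\ell_0^*]-1. \tag{2.5}$$

By the projective bundle theorem [9], $K(\mathcal F)$ is free over $K(\mathbb{CP}^{m-1})=\mathbb Z[y]/(y^m)$, with a basis containing $1$. Hence $N/(2+y)$ has integer coefficients modulo $y^m$, that is, $2^m\mid N$.

The case of even $k$ and odd $D$ follows by duality. If both are even, restrict to a nondegenerate hyperplane. ∎

The string in $D=10$ thus needs 16 components, against $2^{22}$ for the large algebra. The membrane in $D=11$ needs 32, against $2^{82}$.

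### 2.2 Lorentz Covariant Wave Equations

A root is *covariant* if it is equivariant for some representation of $\mathrm{Spin}(D)$ on $\mathbb C^N$. We do not assume that this is the spinor representation.

**Theorem 2.** *Every covariant root of size $N_0$ is standard.*

*Proof.* Let $k=2j+1$. The kernel of $\mathrm{Spin}(D)\to SO(D)$ commutes with $\Gamma$, so by minimality it acts by scalars. All weights therefore lie in one coset of $\mathbb Z^m$.

Suppose a torus element acts as $-1$ on one of its $m$ planes. Let $\xi$ be the product of a unit vector in that plane with $j$ of the other planes. The element anticommutes with the invertible matrix $\Gamma(\xi)$, so it is traceless. Fourier inversion on $\{\pm1\}^m$ now shows that the $2^m$ weights, counted with multiplicity, are distinct modulo $2\mathbb Z^m$.

Consequently no weight string of an $sl(2)$ root subalgebra has more than two members. This leaves the zero, vector and spinor weights. Vector weights occur in congruent pairs, and zero can occur only once. So the representation is the Dirac spinor.

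For even $k$ and odd $D$, use duality. For even $k$ and $D$, the restriction to $\mathrm{Spin}(D-1)$ is the spinor, so the representation is a Weyl spinor.

The Fierz decomposition of $\mathrm{End}\,S$ shows that the equivariant maps $\Lambda^kV\to\mathrm{End}\,S$ are

$$a\Gamma_*,\qquad\text{or}\qquad a\Gamma_*+b\,\Gamma_*\chi\quad(D\text{ even},\ k\text{ odd}), \tag{2.6}$$

where $\chi$ is the chirality matrix. Equation (2.3) gives $a^2=1$, or $a^2-b^2=1$. In the latter case the root is $e^{-\theta\chi}\Gamma_*e^{\theta\chi}$ for some $\theta$. ∎

### 2.3 Deformations of the p-Brane Dirac Matrices

Pauli's theorem does not assume covariance. We now drop that assumption. Call $\Gamma_*$ *rigid* if every root of size $N_0$ sufficiently close to it is similar to it. By duality we may take $k\le D/2$.

**Theorem 3.** *For $k\le D/2$, the root $\Gamma_*$ is rigid exactly in the following cases:*

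- *$k\le2$;*
- *$D=2k+1$;*
- *$k$ is even and $D=2k$ or $2k+2$;*
- *$(k,D)=(3,6)$.*

Thus the five-brane in $D=11$ and the three-brane in $D=10$ are rigid, while the membrane in $D=11$ is not.

Choose null vectors $w_a,\bar w_a$ $(a\le m)$ with $\{w_a,\bar w_b\}=\delta_{ab}$. For odd $D$, add a unit vector $e$ orthogonal to them. Put

$$u_a=w_a+\bar w_a,\qquad n_a=i(w_a-\bar w_a),\qquad \xi_0=u_1\wedge\dots\wedge u_k. \tag{2.7}$$

Spinors have a basis $|z\rangle$, $z\in\{\pm1\}^m$, of weight $z/2$. For even $D$ the chirality is $\prod z_a$. The matrix $w_a$ raises $z_a$, and $u_a,n_a$ reverse it. So $\Gamma_*(\xi_0)$ reverses $z_1,\dots,z_k$.

The group $\mathrm{Spin}(D)$ acts on maps $\Lambda^kV\to\mathrm{End}\,S$ and fixes $\Gamma_*$. A map of the form $\xi\mapsto[Z,\Gamma_*(\xi)]$ is called *inner*.

**Construction of deformations.** Outside the listed cases $k\ge3$, and one of the following choices is available:

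- for odd $D\ge2k+3$: $X=w_1\cdots w_r$ with $r=k+1$;
- for even $k$ and even $D\ge2k+4$: $X=w_1\cdots w_r$ with $r=k+2$;
- for odd $k$ and even $D\ge8$: $X=w_1\cdots w_r(1+\chi)$ with $r=4$.

In the second case we exchange $w_m$ and $\bar w_m$ if necessary, so that $X\ne0$ on the chirality opposite to $S$.

A product of fewer than $r$ vectors cannot reverse $r$ entries of $z$. Using chirality as well in the third case, we find

$$X\gamma(\zeta)X=0\quad\text{for }\zeta\text{ of degree }0,\ 2,\ k-2,\ k. \tag{2.8}$$

For $\xi=e_1\wedge\dots\wedge e_k$ with orthonormal factors, put $Y_\xi=\sum_{a\le k}e_aXe_a$. The commutator

$$\delta(\xi)=[Y_\xi,\Gamma_*(\xi)]=i^{k(k-1)/2}\sum_\mu\Big(\gamma^\mu X\gamma(\iota_\mu\xi)+(-1)^k\gamma(\iota_\mu\xi)X\gamma^\mu\Big) \tag{2.9}$$

is linear in $\xi$. By (2.8), $Y_\xi^2=0=Y_\xi\Gamma_*(\xi)Y_\xi$. Hence

$$\Gamma_*(\xi)+t\delta(\xi)=(1+tY_\xi)\,\Gamma_*(\xi)\,(1+tY_\xi)^{-1}, \tag{2.10}$$

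and $\Gamma_*+t\delta$ is a root for every $t$.

If $\Gamma_*$ were rigid, $\delta$ would be tangent to its similarity class, hence inner. We could then take $Z$ of the same weight as $X$, so that $Z$ kills all states except those with $z_1=\dots=z_r=-1$.

Choose a basis state $\psi'$ with $X\psi'\ne0$ and $\psi=u_1\psi'\in S$. Then $\psi$ has $z_1=+1$, and $\Gamma_*(\xi_0)\psi$ has $z_2=z_3=+1$. So $Z$ kills both. On the other hand,

$$Y_{\xi_0}\Gamma_*(\xi_0)\psi=0,\qquad Y_{\xi_0}\psi=u_1X\psi'\ne0.$$

Thus $\delta(\xi_0)\psi\ne0$, and $\delta$ is not inner. So $\Gamma_*$ is not rigid.

**Rigidity for $k\le2$.** The case $k=1$ is Pauli's theorem. For $k=2$, write $\Gamma_{ab}=\Gamma(e_a\wedge e_b)$ in an orthonormal basis $e_0,\dots,e_{D-1}$.

The matrices $\Gamma_{0a},\Gamma_{0b},\Gamma_{ab}$ anticommute, so their product squares to $-1$. For $\Gamma_*$ this product is a scalar, so it is the same scalar for every nearby root. Such a root is determined by the irreducible Clifford system $\Gamma_{0a}$, to which Pauli's theorem applies. Product relations of this kind are those of even Clifford structures [10].

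**Rigidity in the other cases.** Here $k=m$, or else $k=m-1$ in the Weyl case. Choose an invariant complement $\mathcal C$ to the inner maps. By the implicit function theorem, each root near $\Gamma_*$ is similar to $\Gamma_*+\delta$ with small $\delta\in\mathcal C$.

Suppose rigidity fails. Normalizing a sequence of such $\delta$ and passing to the limit gives a nonzero $\delta\in\mathcal C$ with

$$\{\Gamma_*(\xi),\delta(\xi)\}=0,\qquad \delta(\xi)^2=\{\Gamma_*(\xi),\epsilon(\xi)\} \tag{2.11}$$

for all simple $\xi$ and some linear $\epsilon$.

The solutions of (2.11) in $\mathcal C$ form a closed invariant cone. By Borel's fixed point theorem [11], we may take $\delta$ to be an eigenvector of the Borel subgroup $\mathcal B$ preserving the flag $w_1,w_2,\dots$. Let $\lambda$ be its weight, which is dominant with $|\lambda_a|\le2$. We may take $\epsilon$ of weight $2\lambda$. We show that $\delta$ is inner, which is a contradiction.

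*Step 1. A $\mathcal B$-eigenvector vanishing at $\xi_0$ is zero.* A generic $k$-plane is a graph over the span of $\bar w_1,\dots,\bar w_k$. Null rotations fixing $w_1,\dots,w_k$ reduce the graph to a symmetric $k\times k$ matrix. Triangular matrices reduce a generic symmetric matrix to the identity. So the $\mathcal B$-orbit of the plane $\xi_0$ is dense.

*Step 2. The weight.* If $\lambda_1=2$, every value of $\delta$ raises $z_1$, and so kills the states with $z_1=+1$. By the first equation in (2.11), $\delta(\xi_0)$ also kills those with $z_1=-1$. Then $\delta=0$.

Hence $\lambda=(1^r,0^{m-r})$, after exchanging $w_m$ and $\bar w_m$ if necessary. If $r=0$, then $\delta$ has the form (2.6), and (2.11) forces $a=0$. The remaining term $\Gamma_*\chi=\frac12[\Gamma_*,\chi]$ is inner. So let $r\ge1$.

*Step 3. The form of $\delta(\xi_0)$.* Rotation by $\pi$ in the $a$-th plane, $a\le k$, reverses the sign of $\xi_0$. Therefore $\delta(\xi_0)$ preserves $z_a$ if $\lambda_a=1$, and reverses it if $\lambda_a=0$.

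If $k=m-1$, rotations of the last plane fix $\xi_0$, so $\delta(\xi_0)$ shifts $z_m$ by $2\lambda_m$. In that case $r=m$ would change the chirality, which is impossible. Thus $r\le k$ and

$$\delta(\xi_0)|z\rangle=f(z)|z'\rangle, \tag{2.12}$$

where $z'$ is $z$ with $z_{r+1},\dots,z_k$ reversed. In the Weyl case $k-r$ must be even.

*Step 4. Symmetries.* The highest weight vector $\delta$ is fixed by $SL(r)\times\mathrm{Spin}(D-2r)$. Using elements of this group that fix $\xi_0$, and then (2.11), we see that the zero set of $f$ is invariant under:

- permutations of $z_1,\dots,z_r$;
- reversal of two entries beyond the $r$-th, implemented by $n_an_b$;
- for odd $D$, reversal of one such entry, implemented by $n_ae$;
- simultaneous reversal of $z_1,\dots,z_k$.

*Step 5. Mixed states.* Call $z$ *mixed* if $z_1,\dots,z_r$ are not all equal. The values of $\epsilon$ raise all of $z_1,\dots,z_r$, so they kill mixed states. Since $\Gamma_*(\xi_0)$ preserves mixed states, (2.11) gives $f(z)f(z')=0$ for mixed $z$.

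Step 4 relates $z$ to $z'$. This is immediate for odd $D$ or even $k-r$. The only other case is $(k,D,r)=(3,6,2)$, where one reverses all three entries and transposes the first two. Hence $f$ vanishes on mixed states.

*Step 6. The remaining states.* The states with $z_1=\dots=z_r=-1$ form one orbit under the reversals beyond the $r$-th entry, or one orbit in each chirality. Let $X=w_1\cdots w_r$, multiplied by a chirality projector when $(k,D)=(3,6)$.

The inner map $[X,\Gamma_*]$ is $\mathcal B$-equivariant of weight $\lambda$ and obeys the first equation in (2.11). At $\xi_0$ it kills mixed states and is nonzero on the corresponding orbit. Subtract multiples of these maps from $\delta$, so that $f$ vanishes at one point of each orbit. By Step 4 it then vanishes everywhere, and by Step 1 the difference is zero. So $\delta$ is inner. ∎

### 2.4 Strings and the Dimensions 3, 4, 5, 6, 10

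For strings the standard root is always rigid, but other roots may exist far from it. A first example comes from the seven-dimensional cross product [12]: the map $x\wedge y\mapsto\gamma(x\times y)$ is a root of size 8 with nonzero kernel. The complete answer is as follows.

**Theorem 4.** *Let $k=2$. All roots of size $N_0$ are standard if and only if $D\in\{3,4,5,6,10\}$. In every other dimension there is a nonstandard root of size $N_0$ that is Hermitian in Euclidean signature.*

**Nonstandard roots.** Let $P$ be a rank one projector on spinors, of chirality opposite to $S$ if $D$ is even, such that

$$P\gamma^{\mu\nu}P=0\quad\text{for all }\mu,\nu. \tag{2.13}$$

This is the error detection condition for Majorana fermion codes [13]. Define

$$\Gamma(x\wedge y)=i\big[\gamma(x\wedge y)-2(xPy-yPx)\big]. \tag{2.14}$$

For orthonormal $x,y$ this equals $ixy(1-2Q)$, with $Q=xPx+yPy$. By (2.13), $Q$ is a projector, and it commutes with $xy$. So (2.14) is a root.

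Conjugating $P$ by $e_1,e_2,e_3$ and $e_1e_2e_3$ gives four mutually orthogonal projectors $P_1,P_2,P_3,P_0$. The products $e_ae_b$ permute them, and one finds

$$\Gamma_{12}\Gamma_{23}\Gamma_{31}=-i\big[1-2(P_0+P_1+P_2+P_3)\big]. \tag{2.15}$$

For a standard root this product is a scalar. When $N_0\ge8$, the matrix (2.15) is not.

To obtain $P$, take the orthogonal projector onto a sum of basis states whose weights add to zero, and any two of which differ in at least three places. The Cartan generators then have zero expectation value. So do the other generators, since they change at most two places. This proves (2.13).

- For odd $D\ge7$, and for $D=2m$ with even $m\ge4$, use $|{+}\dots{+}\rangle+|{-}\dots{-}\rangle$.
- For $D=2m$ with odd $m\ge7$, divide the places into blocks of sizes $1,3,m-4$. Use the four states that are constant on blocks and have an even number of negative blocks.

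This covers every $D\ge7$ except $D=10$, and (2.14) is Hermitian on real Euclidean bivectors.

**A normal form.** The case $D=3$ is dual to Pauli's theorem. Let $D=4,5,6$ or $10$, let $\Gamma$ be any root of size $N_0$, and put $V'=e_0^\perp$.

The matrices $\Gamma(e_0\wedge y)$, $y\in V'$, form an irreducible Clifford system. From now on we denote them simply by $y$. Put $U=V'$, except that for $D=5$ we adjoin the fifth gamma matrix to obtain $U$. Since $\dim U$ is odd, the even forms on $U$ map isomorphically onto $\mathrm{End}\,S$, and so do the odd forms.

For $x,y\in V'$, regard $\Gamma(x\wedge y)$ as an even form. The bivector $(e_0+x)\wedge y$ is simple, so $\{y,\Gamma(x\wedge y)\}=0$. Equivalently, $y\wedge\Gamma(x\wedge y)=0$. Hence

$$\Gamma_{ab}=i\sum_{I\not\ni a,b}c^{ab}_I\,e_a\wedge e_b\wedge e_I,\qquad c^{ab}_I=c^{ba}_I .$$

Polarization gives $e_c\wedge\Gamma_{ab}+e_b\wedge\Gamma_{ac}=0$. So $c_I^{ab}=c_I^{ac}$ whenever $a,b,c\notin I$, and the coefficient depends only on $I$. Therefore

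$$\Gamma(x\wedge y)=i\,x\wedge y\wedge\omega \tag{2.16}$$

for a single even form $\omega$ on $U$.

It suffices to prove that $\Gamma(x\wedge y)=\pm i\,x\wedge y$, because these relations, together with Pauli's theorem for the matrices $y$, characterize the standard roots. For $D=4$ this is immediate, since only the scalar part of $\omega$ contributes.

**Dimensions 5 and 6.** Here $\dim U=5$, and four-forms act as vectors. Thus $x\wedge y\wedge\omega=c\,x\wedge y+\phi(x,y)$, where the vector $\phi(x,y)$ is the contraction of a three-form $\phi$. For orthonormal $x,y$, equation (2.3) becomes

$$-c^2+\phi(x,y)^2+2c\,xy\,\phi(x,y)=-1 .$$

If $c\ne0$, the last term is both traceless and scalar. So $\phi(x,y)=0$ and $c=\pm1$.

Suppose $c=0$. Write $U=\mathbb C^4\oplus\mathbb Ce_5$ with $\mathbb C^4\subset V'$, and $\phi=*v+h\wedge e_5$. For all $x,y\in\mathbb C^4$ we would have

$$\pm\langle v\wedge x\wedge y,v\wedge x\wedge y\rangle+h(x,y)^2=-\langle x\wedge y,x\wedge y\rangle. \tag{2.17}$$

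Fix a unit vector $x$, parallel to $v$ if $\langle v,v\rangle\ne0$ and orthogonal to $v$ otherwise. As a quadratic form in $y$, the left side has rank at most 2 and the right side has rank 3. This is impossible.

**Dimension 10.** Now $\dim V'=9$ and $N_0=16$. For orthonormal $x,y$ we have $x\wedge y\wedge\omega=xy\,\mathcal E(\omega)$, where $\mathcal E$ averages over conjugation by $1,x,y,xy$. So (2.3) says that

$$\mathcal E(\omega)^2=1\quad\text{for every orthonormal pair }x,y. \tag{2.18}$$

Eight-forms act as vectors and do not contribute to (2.16). We may therefore assume $\mathrm{tr}(y\omega)=0$ for all $y\in V'$.

Take any null $w\in V'$ and a null partner $\bar w$. Let $v$ range over their orthogonal complement $\mathbb C^7$, with gamma matrices $\sigma_v$ on $\Delta=\mathbb C^8$. In block form,

$$v=\begin{pmatrix}\sigma_v&0\\0&-\sigma_v\end{pmatrix},\quad w=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad \bar w=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \omega=\begin{pmatrix}A&B\\ \beta&C\end{pmatrix}. \tag{2.19}$$

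Then $\mathrm{tr}\,\beta=0$, and $\beta$ is the only nonzero block of $w\omega w$.

For the plane of $w,\bar w$, the average $\mathcal E(\omega)$ is $(A+C)/2$ on both blocks. Conjugation by the null rotation $1-wv$ replaces $A+C$ by $A+C+[\sigma_v,\beta]$. The term of (2.18) quadratic in $v$ therefore gives

$$[\sigma_v,\beta]^2=0\quad\text{for all }v. \tag{2.20}$$

The next two lemmas use Borel's theorem in the following form. A nonempty closed $\mathrm{Spin}(7)$-invariant family of subspaces of $\Delta$, or of pairs of subspaces, has a Borel-stable member.

To describe the stable subspaces, write $\Delta=\Lambda(\theta_1,\theta_2)\otimes\mathbb C^2=\Delta_0\oplus\Delta_1\oplus\Delta_2$, graded by degree. The $\sigma_v$ are spanned by $\theta_j$, $\partial_j$ and $(-1)^{\deg}\tau_l$, where the $\tau_l$ are Pauli matrices. The unique Borel-stable subspaces of dimensions 1, 2 and 6 are the highest weight line, $\Delta_0$ and $\Delta_0\oplus\Delta_1$.

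**Lemma 1.** *A traceless $\beta$ obeying (2.20) satisfies $\beta^2=0$, $\beta\sigma_v\beta=0$ and $\mathrm{rank}\,\beta\le2$.*

*Proof.* By (2.20), $\sigma_v(t)=\sigma_v+t[\beta,\sigma_v]$ is a Clifford system for every $t$. Its volume element is central with constant square, hence constant. So it defines an automorphism of the $8\times8$ matrices over $\mathbb C[t]$. This automorphism is inner, because $\mathbb C[t]$ is a principal ideal domain. Thus

$$\sigma_v(t)=g(t)\sigma_vg(t)^{-1},\qquad g(0)=1,\qquad \det g=1, \tag{2.21}$$

with $g$ polynomial. Comparing first derivatives and traces gives $g'(0)=\beta$.

For any nonzero spinor, the words of length at most $0,1,2,3$ in the $\sigma_v$ produce subspaces of dimension at least $1,4,7,8$. Indeed these are the dimensions for the highest weight vector, and a drop in dimension is a closed condition.

Let a column of $g^{-1}$ have degree $\nu$. Choose eight words, of total length at most $3\cdot1+3\cdot2+3=12$, that send its leading coefficient to a basis. Apply them to the column. The resulting vectors have a determinant of degree $8\nu$. Since $\sigma_vg^{-1}=g^{-1}\sigma_v(t)$ and $\det g=1$, this determinant has degree at most 12. Hence $\nu\le1$.

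The same argument applies to the rows of $g$. Therefore $g^{\pm1}=1\pm t\beta$. This gives $\beta^2=0$, and (2.21) gives $\beta\sigma_v\beta=0$.

Finally, a two-dimensional subspace and its images under the $\sigma_v$ span at least six dimensions, as one checks on $\Delta_0$. For a subspace of $\mathrm{im}\,\beta$, this span lies in $\ker\beta$. So $\mathrm{rank}\,\beta\le2$. ∎

**Lemma 2.** *Let $F,K\subset\Delta$ satisfy $\dim F=\mathrm{codim}\,K\le2$, and let $\pi:\Delta\to\Delta/F$ be the projection.*

*(i) If $\pi(C\sigma_v-\sigma_vA)|_K=0$ for all $v$, then $A|_K=c$ and $\pi C=c\pi$ for some scalar $c$.*

*(ii) If $\pi\sigma_vM\sigma_v|_K=0$ for all $v$, then $M=0$.*

*Proof.* The cases $\dim F<2$ follow from $\dim F=2$ by enlarging $F$ and shrinking $K$ in all possible ways.

The equations are linear in $(A|_K,\pi C)$ and in $M$, so having extra solutions is a closed condition on $(F,K)$. We may thus take $F=\Delta_0$ and $K=\Delta_0\oplus\Delta_1$. Write $A_{ab}$ for the block $\Delta_b\to\Delta_a$. The equations hold in the blocks with $a\in\{1,2\}$ and $b\in\{0,1\}$.

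(i) The three $\tau_l$ show that in these four blocks $A_{ab}$ acts as the identity on the factor $\mathbb C^2$, and that $C_{ab}=(-1)^{a+b}A_{ab}$. The remaining generators give

$$C_{11}\theta_j=\theta_jA_{00},\qquad C_{22}\theta_j=\theta_jA_{11},\qquad C_{12}\theta_j=\theta_jA_{01},$$

$$C_{21}\theta_j=\theta_jA_{10},\qquad C_{10}\partial_j=\partial_jA_{21},\qquad \partial_jA_{20}=0 .$$

The first two make $A_{00},A_{11},C_{11},C_{22}$ equal to one scalar. The third, applied to $\theta_j\otimes\mathbb C^2$, gives $A_{01}=0$, and then $C_{12}=0$.

The block $A_{10}$ is multiplication by some combination $\theta$ of $\theta_1,\theta_2$. The fourth equation gives $C_{21}=-\theta$, so $A_{21}=\theta$. The fifth then reads $\{\partial_j,\theta\}=0$, so $\theta=0$. The last gives $A_{20}=C_{20}=0$.

(ii) Taking $\sigma_v=(-1)^{\deg}\tau_3$ kills $M_{10},M_{11},M_{20},M_{21}$. Taking $\sigma_v=\theta_j$ kills $M_{01},M_{12},M_{02}$. Taking their sum then kills $M_{00}$ and $M_{22}$. ∎

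We can now finish the proof of Theorem 4. By Lemma 1, the maximal rank $\rho$ of $w\omega w$ over null $w$ is at most 2. Choose $w$ attaining it, and put $F=\mathrm{im}\,\beta$ and $K=\ker\beta$. Conjugation by the null rotations $1-\bar wv$ shows that

$$\beta(v)=\beta+(C\sigma_v-\sigma_vA)-\sigma_vB\sigma_v \tag{2.22}$$

has rank at most $\rho$ for every $v$.

If a perturbation of $\beta$ does not increase the rank, its lowest order term maps $K$ into $F$. So Lemma 2(i) gives $A=c+A'\beta$ and $C=c+\beta C'$. With $M=B-A'\beta C'$, equation (2.22) becomes

$$\beta(v)=(1-\sigma_vA')\,\beta\,(1+C'\sigma_v)-\sigma_vM\sigma_v .$$

For small $v$ we multiply by the inverses of the two outer factors. The lowest order perturbation is then $-\sigma_vM\sigma_v$, and Lemma 2(ii) gives $M=0$. Hence

$$\omega=c+P,\qquad P=\begin{pmatrix}A'\\1\end{pmatrix}\beta\begin{pmatrix}1&C'\end{pmatrix},\qquad \mathrm{rank}\,P=\rho. \tag{2.23}$$

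For every null $w$ and every $v\perp w$, Lemma 1 now says

$$wP\,w\,Pw=0,\qquad wP\,wv\,Pw=0 .$$

For generic null $w$ we have $\mathrm{rank}(wPw)=\mathrm{rank}\,P$. So $w$ is injective on $\mathrm{im}\,P$, and $Pw$ has the same image as $P$. The outer factors $w$ may therefore be cancelled, leaving $PwP=0=PwvP$.

These $w$ and $wv$ span the vectors and bivectors of $V'$. Together they span $\mathfrak g=so(10)$ in its 16-dimensional representation. Thus $P\mathfrak gP=0$.

By Igusa's classification [14], the complex group $\mathrm{Spin}(10)$ has exactly two orbits on the nonzero vectors of this representation: the pure spinors and their complement. Both are invariant under scaling, so $s\in\mathfrak gs$ for every spinor $s$. Taking $s\in\mathrm{im}\,P$ gives $P^2=0$.

Every term of $\mathcal E(P)^2$ contains $P^2$ or a factor from $P\mathfrak gP$, so $\mathcal E(P)^2=0$. Equation (2.18) reduces to $c^2+2c\,\mathcal E(P)=1$. Since $\mathcal E(P)$ is nilpotent, it follows that $\mathcal E(P)=0$ and $c=\pm1$. Hence $\Gamma(x\wedge y)=\pm i\,x\wedge y$, and the root is standard. ∎

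In particular, for the string in $D=3,4,5,6,10$, the Hamilton-Jacobi constraint and the minimal number of components already force the wave equation (2.2) to be Lorentz covariant. In every other dimension, covariance is an independent assumption.
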